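# Analytic relations on products of attracted orbits: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scanlon classified the analytic relations on the Cartesian powers of one attracted orbit of a one-variable map over a discretely valued field. We prove his theorem over every complete valued field. In characteristic zero we extend it to products of orbits of different maps, and to attracting fixed points with invertible differential in any dimension. Away from superattracting points we find the exact condition on the multipliers for the extension to hold. The extension to products of one-variable orbits holds unconditionally if and only if the field has residue characteristic zero.

## 1. Introduction

### Setting

Let $K$ be algebraically closed and complete for a nontrivial absolute value. Thus $K=\mathbb C$, or $K$ is non-archimedean; in the latter case put $U_1=\{u:|u-1|<1\}$. Discs are centred at $0$. They are open if $K=\mathbb C$, and closed with radius in $|K^*|$ otherwise. An *analytic subset* of a polydisc is the common zero set of power series converging on it.

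An *attracted orbit* is a sequence $\mathcal O=(f^t(a))_{t\in\mathbb N}$ that tends to $0$ and never equals $0$. Here $f$ is analytic, $f(0)=0$, and all eigenvalues of $df_0$ have absolute value less than $1$. We may discard finitely many initial terms.

In dimension one there are classical *normal coordinates*.

- If $f'(0)=\lambda\ne0$, the Koenigs coordinate gives $f(x)=\lambda x$ and $\mathcal O=(\lambda^t)$.
- If $f'(0)=0$ (the *superattracting* case) and $\operatorname{char}K=0$, the Böttcher coordinate gives $f(x)=x^d$ and $\mathcal O=(\lambda^{d^t})$.

In both cases we call $\lambda$ the *parameter* of the orbit.

A *deformed torus* in a polydisc $B\subset K^n$ is, in normal coordinates, the intersection of $B$ with the Zariski closure of a coset of a subtorus of $(K^*)^n$. An *iterational variety* is defined by equations of the form $x_i=f^m(a)$ and $x_j=f^\ell(x_k)$.

A product $\mathcal O_1\times\dots\times\mathcal O_n$ is *Mordell–Lang* (ML) if, for every germ $X$ of analytic set at the origin, there is an $N$ such that the return set
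$$\{t\in\mathbb Z_{\ge N}^n:(f_1^{t_1}(a_1),\dots,f_n^{t_n}(a_n))\in X\}$$
is the intersection of $\mathbb Z^n_{\ge N}$ with a finite union of cosets of subgroups of $\mathbb Z^n$.

### Previous results

Scanlon [Sc1] treated one orbit in dimension one over a complete discretely valued field. He showed that an irreducible analytic variety meeting $\mathcal O^n$ in an analytically dense set is a deformed torus if $f'(0)\neq0$, and is iterational if $f'(0)=0$. He remarked that discreteness of the valuation "appears to be essential", and left higher dimensions open.

The other positive results known to me are these.

- Ghioca and Tucker [GT] proved the dynamical Mordell–Lang statement over $\mathbb C_p$ for an attracted orbit when $df_0$ is a nonzero homothety.
- Scanlon [Sc2] proved it for single orbits of certain real analytic maps, including products of one-variable maps. He raised the complex case and the case of products of orbits.
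- Corvaja and Zannier [CZ] obtained torus cosets for $S$-unit points on analytic hypersurfaces. They require algebraic coefficients and a bound on the heights in terms of the distance to the origin.

Counterexamples are also known. Benedetto, Ghioca, Kurlberg and Tucker [BGKT, Proposition 7.1] constructed $\psi\in\mathbb Z_p[[z]]$ with $\psi(p^t)=t$ for infinitely many $t$. Yang [Ya] showed that the complex orbit $(2^{-t},2^{-t}e^{2\pi i\theta t})$ is not ML for *some* irrational $\theta$.

### New results

**Theorem A.** *Let $K$ have any characteristic. Let $\mathcal O$ be a one-dimensional attracted orbit in a disc $D$ with $f(D)\subset D$, using the normal coordinate if $f'(0)\ne0$. For every analytic subset $X\subset D^n$, the set $X\cap\mathcal O^n$ is covered by finitely many subvarieties of $X$ which are deformed tori if $f'(0)\neq0$, and iterational if $f'(0)=0$.*

If the data are defined over a complete subfield, so are these subvarieties. An irreducible $X$ with dense orbit points equals one of them. Thus Scanlon's classification holds over every complete valued field.

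For several orbits an arithmetic condition appears. Let $\lambda=(\lambda_1,\dots,\lambda_m)$ with $0<|\lambda_i|<1$. Write $\Lambda$ for the multiplicative group and $M$ for the monoid generated by the $\lambda_i$.

**Definition.** Suppose $\operatorname{char}K=0$. The tuple $\lambda$ is *strongly tame* if $K$ is non-archimedean and either

- the residue characteristic is $0$, or
- the residue characteristic is $p>0$ and $M\cap p^{\mathbb Z}U_1=\{1\}$.

It is *tame* if it is strongly tame or $\Lambda$ is discrete in $K^*$.

Over $\mathbb C$, the group $\Lambda$ is discrete exactly when it has rank one, because $\mathbb C^*/\lambda_1^{\mathbb Z}$ is compact. In residue characteristic $p$, it is discrete exactly when $\Lambda\cap U_1$ is finite, because $u^{p^e}\to1$ for $u\in U_1$. Over $\mathbb C$ and $\mathbb C_p$, tame therefore means rank one.

Larger fields allow more. Give $\mathbb Q_p(T)$ the Gauss norm. Then $(p,\,pT,\,p(1-T))$ generates a discrete group of rank three, while $(pT,\,pT(1+p))$ is strongly tame and generates a non-discrete group.

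**Theorem B.** *Let $\operatorname{char}K=0$. Let $\mathcal O_1,\dots,\mathcal O_n$ be attracted orbits of arbitrary one-variable germs, with parameters $\lambda=(\lambda_1,\dots,\lambda_n)$.*

1. *Suppose $\lambda$ is tame. For every analytic subset $X$ of a polydisc in normal coordinates, $X\cap\prod\mathcal O_i$ is covered by finitely many deformed tori contained in $X$. If none or all of the germs are superattracting, then $\prod\mathcal O_i$ is ML.*
2. *Suppose that no germ is superattracting, or that the residue characteristic is $p>0$ and all germs are superattracting of one degree $d$ prime to $p$. If $\lambda$ is not tame, both conclusions of (1) fail.*

*Moreover, among fields $K$ of all characteristics, the covering by deformed tori holds for all products of one-dimensional attracted orbits if and only if $K$ is non-archimedean of residue characteristic zero.*

Mixed products need not be ML even when $\lambda$ is tame: the orbits $(\lambda^s)$ and $(\lambda^{2^t})$ coincide when $s=2^t$.

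Now let $\operatorname{char}K=0$, and let $\mathcal O$ be an attracted orbit in any dimension with $df_0$ invertible. Lemma 8 shows that $\mathcal O$ is analytically equivalent to a *model*
$$y(t)=(t^e\lambda_j^t)_{1\le j\le m,\ 0\le e<e_j},$$
where the $\lambda_j$ are distinct eigenvalues of $df_0$. For linear $f$, the polynomial $\prod(z-\lambda_j)^{e_j}$ is the minimal polynomial of $f$ on the vector $a$. Fix a model, and call $\mathcal O$ *semisimple* if all $e_j=1$.

**Theorem C.** *In this situation the following hold.*

1. *$\mathcal O^n$ is ML for every $n$ if and only if $\mathcal O$ is semisimple and $\lambda$ is tame.*
2. *For $K=\mathbb C$, the orbit $\mathcal O$ itself is ML if and only if every element of $\Lambda$ of modulus $1$ is a root of unity. For non-archimedean $K$, it is ML if and only if either $\lambda$ is strongly tame, or $\mathcal O$ is semisimple and $\Lambda$ is discrete.*
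3. *If $\lambda$ is strongly tame, all analytic relations are algebraic in the model. That is, for each analytic subset $X$ of a polydisc $B$, the points $(y(t_1),\dots,y(t_n))\in X$ with $t_i\geq 1$ lie in an algebraic set $Z$ with $Z\cap B\subset X$.*

Part (2) contains the homothety case of [GT], and it shows that Yang's orbit fails to be ML for *every* irrational $\theta$. There is also an algebraic consequence.

**Corollary D.** *Let $L$ be a field of characteristic zero with an absolute value trivial on $\mathbb Q$. Let $f_i\in L[x]$ have degree at least $2$, and let $a_i\in L$ have unbounded orbit under $f_i$. For every subvariety $V\subset\mathbb A^n$, the set $\{t\in\mathbb N^n:(f_i^{t_i}(a_i))_i\in V\}$ is a finite union of sets $t_0+(H\cap\mathbb N^n)$, with $H$ a subgroup of $\mathbb Z^n$.*

For example, one can take any $f_i\in\mathbb C[x]$ of degree at least $2$ and any nonconstant $a_i\in\mathbb C[z]$. This is a case of a question of Ghioca, Tucker and Zieve [GTZ], who treated lines. The preprint [Zh] on split maps concerns the different problem in which $t_1=\dots=t_n$.

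I do not claim that tameness is necessary for superattracting germs outside the case in Theorem B(2).

### Tools and credits

The comparison of sizes of monomials comes from [Sc1]. The Wronskian method is standard for unit equations in function fields [BM]. Lemma 4 is modelled on the theorem of Tate and Voloch on roots of unity [TV] and on the use of Frobenius in that subject. Lemma 6 generalizes the interpolation in [BGKT].

We use the following known results.

- *Dickson's lemma:* every infinite subset of $\mathbb N^n$ contains two distinct comparable elements.
- The local ring of convergent power series over $K$ is Noetherian [GR]. So is the ring $\mathbb Z_p\langle y_1,\dots,y_r\rangle$ of restricted power series.
- *Laurent's theorem* [La]: in characteristic zero, the Zariski closure in $(K^*)^n$ of a subset of a finitely generated subgroup is a finite union of torus cosets. Hence the preimage of an algebraic set under a homomorphism $\mathbb Z^r\to(K^*)^n$ is a finite union of cosets.
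- *Skolem–Mahler–Lech:* in characteristic zero, the zero set of a linear recurrence sequence is eventually periodic.

## 2. A splitting lemma and the proof of Theorem A

Fix an ultrafilter on an index set, and call its members *large*. A *sequence* is a function on the index set. Limits are taken along the ultrafilter. Equalities, estimates and the word *constant* refer to a large set. Thus a finite-valued sequence is constant, and a sequence in a compact set converges.

Write $u\asymp v$ if $u=O(v)$ and $v=O(u)$. Any two nonzero sequences satisfy $u=o(v)$, $v=o(u)$ or $u\asymp v$. A family $(u_c)$ of sequences is *separated* if every finite subfamily satisfies
$$\max_c|u_c|=O\Big(\Big|\sum_cu_c\Big|\Big).$$
For $G=\sum g_Ix^I$ and a finite set $c\subset\mathbb N^n$, put $G_c=\sum_{I\in c}g_Ix^I$.

**Lemma 1.** *Let $x$ be a sequence in $K^n$ tending to $0$, and let $G$ be a convergent power series with $G(x)=0$. Partition $\mathbb N^n$ into finite classes $c$. If $(G_c(x))_c$ is separated, then $G_c(x)=0$ for every $c$.*

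*Proof.* Let $\mathfrak m$ be the maximal ideal of the ring of convergent series, and let $\mathfrak a$ be the ideal generated by all the $G_c$. We have $G\in\mathfrak a+\mathfrak m^N$ for every $N$, so $G\in\mathfrak a$ by Krull's intersection theorem. By Artin–Rees, $\mathfrak a\cap\mathfrak m^N\subset\mathfrak m\mathfrak a$ for some $N$.

Choose a finite set $C$ of classes such that the $G_c$ with $c\in C$ generate $\mathfrak a$ and $G-\sum_{c\in C}G_c\in\mathfrak m^N$. Then
$$G=\sum_{c\in C}(1+h_c)G_c,\qquad h_c\in\mathfrak m.$$
Evaluating at $x$ gives $\sum_{c\in C}G_c(x)=o(\max_{c\in C}|G_c(x)|)$. Separation forces $G_c(x)=0$ for $c\in C$. Hence every element of $\mathfrak a$ vanishes at $x$. ∎

Suppose the coordinates of $x$ are nonzero and tend to $0$. The *magnitude partition* of $\mathbb N^n$ is defined by $x^I\asymp x^J$. No class contains two distinct comparable elements, so the classes are finite by Dickson's lemma. For this partition, Lemma 1 applies whenever
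$$\text{for each class }c,\text{ either }G_c(x)=0\text{ or }G_c(x)\asymp x^I\text{ for }I\in c.\tag{$*$}$$
Indeed, one term then dominates any finite sum of nonzero $G_c(x)$.

**Proof of Theorem A.** Put $R=X\cap\mathcal O^n$. It suffices to find, for each ultrafilter on $R$, a variety $Y\subset X$ of the required kind with $Y\cap R$ large. For if no finite family of such varieties covered $R$, their complements would all belong to one ultrafilter.

Write the coordinate functions on $R$ as $x_i=f^{t_i}(a)$. Fix the constant coordinates at their values. We may then assume that every $t_i\to\infty$. Let $G$ be any defining function of $X$.

*Suppose $f'(0)=\lambda\ne0$*, so that $x_i=\lambda^{t_i}$. The subgroup $H=\{v\in\mathbb Z^n:v\cdot t\text{ is constant}\}$ is saturated. The equations $y^v=x^v$ for $v\in H$ therefore define a torus coset, which contains $x$ on a large set. Let $Y$ be the corresponding deformed torus.

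We have $x^I\asymp x^J$ exactly when $I-J\in H$. So for each magnitude class $c$, the polynomial $G_c$ equals $\kappa_cy^{I_c}$ on the coset, with $\kappa_c\in K$ and $I_c\in c$. Thus $(*)$ holds, and Lemma 1 gives $\kappa_c=0$. Hence $G=\sum G_c$ vanishes on $Y$.

*Suppose $f$ has order $d\ge2$ at $0$.* The numbers $w_t=-\log|f^t(a)|$ tend to infinity and satisfy $w_{t+1}=dw_t+O(1)$. Hence $w_t=\kappa d^t+O(1)$ with $\kappa>0$.

Group the indices according to whether $t_i-t_j$ is constant. In each group, express all coordinates as fixed iterates of the coordinate with least $t_i$. These equations define an iterational variety $Y\cong D^r$ containing $x$ on a large set. Its free coordinates are $y_l=f^{s_l}(a)$, where $s_l\to\infty$ and $|s_l-s_{l'}|\to\infty$ for $l\ne l'$.

For $0\ne v\in\mathbb Z^r$ we then have $|\sum v_ld^{s_l}|\to\infty$, so $y^v\not\asymp1$. The magnitude classes of $y$ are therefore singletons. By Lemma 1, every coefficient of $G|_Y$ is zero.

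In both cases $Y$ does not depend on $G$, so $Y\subset X$. ∎

## 3. Bounds on cancellation

With several orbits, monomials of the same magnitude need not be proportional, so we must bound the cancellation among them. In this section $K$ is non-archimedean of characteristic zero.

### Residue characteristic zero

**Lemma 2.** *Suppose the residue characteristic is $0$. Let $\Gamma\subset K^*$ be a finitely generated group and let $r\ge1$. There is an $\varepsilon>0$ such that every nonzero sum $y=\sum_{i=1}^rq_i\gamma_i$, with $q_i\in\mathbb Q$ and $\gamma_i\in\Gamma$, satisfies $|y|\ge\varepsilon\min_i|\gamma_i|$.*

*Proof.* By Kaplansky's theorem [Ka], $K$ embeds isometrically in a Hahn series field $k((z^{\mathbb R}))$ with $k$ of characteristic zero and trivially valued. Enlarge $k$ so that it contains $\mathbb R$. The derivation
$$\partial\Big(\sum a_\rho z^\rho\Big)=\sum\rho a_\rho z^\rho$$
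has field of constants $k$ and satisfies $|\partial u|\le|u|$.

After renumbering, write $y=\sum_{i\le s}a_i\gamma_i$, where $a_i\in k$, $a_1\ne0$, and $\gamma_1,\dots,\gamma_s$ are linearly independent over $k$. Their Wronskian $W$ is nonzero, and
$$|W(\gamma_1,\dots,\gamma_s)|=|W(y,\gamma_2,\dots,\gamma_s)|\le|y|\,|\gamma_2\cdots\gamma_s|.$$
So $|y|\ge|\gamma_1|\,|\Delta|$, where $\Delta=\det(\partial^{j-1}\gamma_i/\gamma_i)\ne0$.

The determinant $\Delta$ is a universal integer polynomial in the $\partial\gamma_i/\gamma_i$ and their derivatives. These logarithmic derivatives lie in a fixed finitely generated additive group. Therefore $\Delta$ lies in a finite-dimensional $\mathbb Q$-vector space depending only on $\Gamma$ and $r$.

Nonzero elements with distinct absolute values are linearly independent over the trivially valued field $\mathbb Q$. So only finitely many positive absolute values occur in this space. Take $\varepsilon$ to be the least of them. ∎

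### Residue characteristic $p$

Put
$$\Theta=\{y\in K^*:y^e\in p^{\mathbb Z}U_1\text{ for some }e\ge1\}.$$
Call a sequence *regular* if it has the form $\kappa p^m(1+o(1))$, where $\kappa\in K^*$ is constant and $m$ is a sequence of integers.

**Lemma 3.** *Let $g_1,\dots,g_r\in K$. Let $q_i$ be sequences in $\mathbb Q$, and let $\eta_i$ be sequences in a finitely generated subgroup $\Gamma\subset\Theta$. Then $\sum g_iq_i\eta_i$ is zero or regular.*

*Proof.* There are $e\ge1$ and $\ell_1,\dots,\ell_s\in K$ with $|\ell_j|\le|p|^2$ such that the subgroup $\Gamma^e$ of $e$-th powers lies in $p^{\mathbb Z}\exp(\sum\mathbb Z\ell_j)$. Since $\Gamma^e$ has finite index, each $\eta_i$ is constant modulo $\Gamma^e$. Up to a varying power of $p$, our sum is therefore $P(y)$, where the coordinates of $y$ are sequences in $\mathbb Z_p$ and
$$P=\sum_ig_i'\,y_i\exp\Big(\sum_jy_{ij}\ell_j\Big)$$
is a fixed power series whose coefficients tend to $0$.

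The closed $\mathbb Q_p$-span of these coefficients is a Banach space. It has an orthonormal basis $(b_j)$ for an equivalent norm [Se]. So we can write
$$P=\sum_jp^{m_j}P_jb_j,\qquad P_j\in\mathbb Z_p\langle y\rangle,$$
with $m_j\to\infty$ if the sum is infinite. Finitely many of the $P_j$, say $P_1,\dots,P_N$, generate the ideal of $\mathbb Z_p\langle y\rangle$ generated by all of them. Hence $|P_j(y)|\le\max_{i\le N}|P_i(y)|$ for all $j$.

If $P(y)\ne0$, division by a suitable power of $p$ therefore puts $P(y)$ in the set
$$\Big\{\sum_jp^{m_j}\xi_jb_j:\ \xi_j\in\mathbb Z_p,\ \max_{j\le N}|\xi_j|=1\Big\}.$$
This set is compact and does not contain $0$. The normalized sequence thus has a nonzero limit. ∎

**Lemma 4.** *Let $\gamma_1,\dots,\gamma_r$ be sequences in a finitely generated group $\Gamma\subset K^*$. Suppose that no ratio $\gamma_i/\gamma_j$ with $i\ne j$ is constant modulo $\Theta$. If $b_1,\dots,b_r$ are regular, then $(b_i\gamma_i)_i$ is separated.*

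*Proof.* **Step 1: normal form.** Let $k$ be the residue field, which is algebraically closed. Let $W(k)$ be its ring of Witt vectors and $[a]$ the Teichmüller lift of $a\in k$. The field $F=W(k)[1/p]$ embeds in $K$, inducing the identity on $k$. To see this, adjoin to $\mathbb Q_p$ lifts of a transcendence basis of $k$ together with compatible $p$-power roots. Then complete, and take the completed maximal unramified extension.

Choose $T_1,\dots,T_s\in\Gamma$ whose absolute values form a basis of the image of $|\Gamma|$ in the torsion-free group $\mathbb R_{>0}/|p|^{\mathbb Q}$. For a suitable root $\varpi$ of $p$, each generator of $\Gamma$ has the form $\varpi^j[a]T^\nu u$ with $j\in\mathbb Z$, $a\in k^*$, $\nu\in\mathbb Z^s$ and $u\in U_1$.

A finitely generated subgroup of $U_1$ is relatively compact, since $j\mapsto u^j$ extends continuously to $\mathbb Z_p$. Consequently
$$b_i\gamma_i=c_i\xi_i(1+o(1)),\qquad \xi_i=p^{m_i}[a_i]T^{\nu_i},$$
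where $c_i\in K^*$ is constant and $m_i,a_i,\nu_i$ are sequences. By hypothesis, for $i\ne j$ the sequences $a_i/a_j$ and $\nu_i-\nu_j$ are not both constant.

Suppose separation fails for some subfamily. Discard its terms that are negligible compared with the largest, and divide by one of the remaining $\xi_i$. After renumbering,
$$\xi_1=1,\qquad \xi_i\asymp1,\qquad\sum_ic_i\xi_i\to0.$$

**Step 2: removing the $T_j$.** Let $F'\subset K$ consist of the convergent sums $\sum_{\nu\in\mathbb Z^s} f_\nu T^\nu$ with $f_\nu\in F$. The nonzero terms of such a sum have distinct absolute values. So $F'$ is a complete field and the coefficient maps are continuous.

Choose an $F'$-linear form on the finite-dimensional span of the $c_i$ that sends $c_1$ to $1$. It is continuous. Applying it, we may assume that $c_1=1$ and $c_i=\sum_\nu c_{i,\nu}T^\nu\in F'$. Taking the coefficient of $T^0$ gives
$$\sum_ic_{i,-\nu_i}\,p^{m_i}[a_i]\to0.$$
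The $i$-th term has absolute value $|c_{i,-\nu_i}T^{-\nu_i}|\,|\xi_i|$, which tends to $0$ if $\nu_i$ is not constant. If $\nu_i$ is constant, so is $m_i$, because $\xi_i\asymp1$. Keeping only the latter indices, we obtain
$$\sum_ic_i'[a_i]\to0,\qquad c_i'\in F,\quad c_1'=1,$$
where the ratios $a_i/a_j$ with $i\neq j$ are nonconstant.

**Step 3: Frobenius.** Let $k'$ be the ultrapower of $k$. Truncated Witt vectors commute with ultrapowers. So the elements $z_i=[a_i]\in W(k')$ satisfy the exact relation $\sum c_i'z_i=0$ in $W(k')[1/p]$. The Witt Frobenius preserves $F$ and sends $z_i$ to $z_i^p$. Hence the $z_i^N$ are linearly dependent over $F$ whenever $N$ is a power of $p$.

For $i\ne j$, the element $a_i/a_j\in k'\setminus k$ is transcendental over $k$. So $z_i/z_j$ is transcendental over $F$. Since $\operatorname{char}F=0$, the $F$-derivations of $F(z_1,z_2,\dots)$ that kill $z_i/z_j$ form a proper subspace. Choose a derivation $\partial$ outside these finitely many subspaces. Then the elements $w_i=\partial z_i/z_i$ are pairwise distinct.

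The expression $\partial^j(z_i^N)/z_i^N$ is a polynomial in $N$ of degree at most $j$, whose coefficient of $N^j$ is $w_i^j$. So the Wronskian of the $z_i^N$, divided by $\prod z_i^N$, is a polynomial in $N$ with leading coefficient $\prod_{i<j}(w_j-w_i)\ne0$. It cannot vanish at every power of $p$. This is a contradiction. ∎

## 4. Analytic relations are algebraic

Let $\operatorname{char}K=0$ and let $\lambda$ be tame. If $\lambda$ is strongly tame, fix $E\ge0$ and put
$$S=M\cup\{t^e\lambda_j^t:t\ge1,\ 0\le e\le E,\ 1\le j\le m\}.$$
Otherwise put $S=M$.

**Theorem 5.** *Let $B\subset K^n$ be a polydisc, let $\Sigma\subset S^n\cap B$, and let $Z$ be the Zariski closure of $\Sigma$ in $K^n$. Every analytic function $G$ on $B$ that vanishes on $\Sigma$ vanishes on $Z\cap B$.*

*Proof.* Treating the components separately, assume that $Z$ is irreducible. Choose an ultrafilter on $\Sigma$ containing the trace of every nonempty Zariski open subset of $Z$. Let $x$ be the tuple of coordinate functions on $\Sigma$. A polynomial that vanishes at $x$ on a large set then vanishes on $Z$.

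In particular, constant coordinates are constant on $Z$. Substitute their values into $G$. Each remaining coordinate has the form $x_j=q_j\mu_j$, where $\mu_j$ is a sequence in $M$ tending to $0$ and $q_j$ is a sequence of positive integers. Unless $\lambda$ is strongly tame, $q_j=1$. In all cases $x\to0$.

It suffices to partition the exponents into finite classes so that $(G_c(x))_c$ is separated. Then Lemma 1 shows that each polynomial $G_c$ vanishes on $Z$, and so $G=\sum G_c$ vanishes on $Z\cap B$.

*Case 1: residue characteristic zero.* Use the magnitude partition. We have $|q_j|=1$ and $G_c(x)=\sum_{I\in c}q^I\,g_I\mu^I$. Apply Lemma 2 to the group generated by $\Lambda$ and the nonzero $g_I$ with $I\in c$. This gives $(*)$.

*Case 2: $K=\mathbb C$.* The group $\Lambda$ has rank one, so a sequence $\gamma\asymp1$ in $\Lambda$ is finite-valued, hence constant. The monomials in a magnitude class are therefore proportional, and $(*)$ holds.

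*Case 3: residue characteristic $p$, and $\lambda$ is not strongly tame.* Then $\Lambda\cap U_1$ is finite. On the finitely generated group $\Lambda\cap\Theta$, the absolute value therefore has finite kernel. Its image is a finitely generated subgroup of $|p|^{\mathbb Q}$, hence discrete. So a sequence $\gamma\asymp1$ in $\Lambda$ that is constant modulo $\Theta$ is constant.

In a magnitude class $c$, collect the monomials with constant ratio. This gives $G_c(x)=\sum\kappa_ix^{I_i}$, a possibly empty sum with $\kappa_i\in K^*$, in which no ratio of two monomials is constant modulo $\Theta$. Lemma 4 gives $(*)$.

*Case 4: residue characteristic $p$, and $\lambda$ is strongly tame.* Declare $I\sim J$ if $\mu^{I-J}$ is constant modulo $\Theta$.

We check that the classes are finite. Suppose $I\sim J$ with $I\ge J$ and $I\ne J$. Then $\mu^{I-J}$ is a sequence in $M$ tending to $0$, so it takes infinitely many values in one coset of $\Theta$. By Dickson's lemma, the ratio of two of these values lies in $M\setminus\{1\}$. A power of that ratio is an element of $M\cap p^{\mathbb Z}U_1$ other than $1$, which is impossible. So no class contains distinct comparable elements, and the classes are finite.

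Choose $I_c\in c$ and write
$$G_c(x)=b_c\,\mu^{I_c},\qquad b_c=\sum_{I\in c}g_Iq^I\mu^{I-I_c}.$$
Each $\mu^{I-I_c}$ is a constant times a sequence in $\Lambda\cap\Theta$. By Lemma 3, $b_c$ is zero or regular. By Lemma 4, $(G_c(x))_c$ is separated. ∎

**Proof of Theorem B(1).** In normal coordinates, every $\mathcal O_i$ lies in $M$. Let $Z$ be the Zariski closure of $X\cap\prod\mathcal O_i$. Theorem 5 gives $Z\cap B\subset X$. By Laurent's theorem, $Z\cap B$ is a finite union of deformed tori.

We now show that such coverings imply ML in the two stated cases. For large $t_i$, the return set of $X$ is the return set of $Z$. The set
$$Q=\{s\in\mathbb Z^n:(\lambda_i^{s_i})_i\in Z\}$$
is a finite union of cosets. This settles the case with no superattracting germ.

If all germs are superattracting, the condition is $(d_i^{t_i})_i\in Q$. Each coset in $Q$ is defined by linear equations and congruences. By Laurent's theorem, the equations define a finite union of cosets in $t$. The congruences are periodic conditions on $t$ once all $t_i$ are large. So the product is ML. ∎

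**Proof of Corollary D.** Embed $L$ in a field $K$ as above; its residue characteristic is zero. Each orbit tends to the superattracting fixed point $\infty$. Apply Theorem B(1) to the germ at $(\infty,\dots,\infty)$ of the closure of $V$ in $(\mathbb P^1)^n$. This describes the return set in some $\mathbb Z_{\ge N}^n$.

The intersection of a coset of $H$ with $\mathbb Z^n_{\ge N}$ has finitely many minimal elements $t_0$, and it is the union of the sets $t_0+(H\cap\mathbb N^n)$. The finitely many slices $t_i=j<N$ are handled by induction on $n$. ∎

## 5. Necessity of tameness

**Lemma 6.** *Let $V$ be a finite-dimensional normed space over $\mathbb R$ or $\mathbb Q_p$, and let $q$ be a scalar with $0<|q|<1$. Let $A\subset\mathbb N$ be infinite. Suppose that the cluster points of $(v_s)_{s\in A}$ include a nonempty open set $\Omega\subset V$. Then there is a series $\psi\in V[[z]]$, convergent for $|z|\le1$, with $\psi(q^s)=v_s$ for infinitely many $s\in A$.*

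*Proof.* Start with a constant $\psi_0\in\Omega$. Suppose $\psi_r$ is a polynomial with $\psi_r(0)\in\Omega$ that takes the required values for $s_1<\dots<s_r$. Put $P(z)=\prod_{j\le r}(z-q^{s_j})$. For $s\in A$ larger than all the $s_j$, consider
$$\psi_{r+1}(z)=\psi_r(z)+\big(v_s-\psi_r(q^s)\big)\frac{P(z)}{P(q^s)}.$$
This polynomial takes the required values for $s_1,\dots,s_r$ and $s$.

Let $s\to\infty$ along a subsequence with $v_s\to\psi_r(0)$. Since $P(0)\ne0$, the correction term tends to zero. Choose $s=s_{r+1}$ so that the norms of its coefficients sum to at most $2^{-r}$ and $\psi_{r+1}(0)\in\Omega$. Then $\psi=\lim\psi_r$ works. ∎

**Lemma 7.**

(a) *Let $\mu,\nu\in\mathbb C$ with $0<|\mu|,|\nu|<1$. There is a germ $\varphi$ with $\varphi(0)\ne0$ such that $\nu^{t(s)}=\mu^s\varphi(\mu^s)$ for infinitely many $s$, with integers $t(s)\to\infty$. If $|\mu|=|\nu|$, one can take $t(s)=s$.*

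(b) *Let $K$ have characteristic $0$ and residue characteristic $p$. Let $\mu\in p^{\mathbb Z}U_1$ with $|\mu|<1$. Let $A=\mathbb N$, or $A=\{d^t:t\in\mathbb N\}$ with $d\ge2$ prime to $p$. After replacing $\mu$ by a positive power, there is a germ $\theta$ with $\theta(0)\in\mathbb Z_p$ and $\theta(\mu^s)=s$ for infinitely many $s\in A$.*

*Proof.* (a) Put $q=|\mu|$, and consider $g=(\mu/q,\,1/q)$ in the compact Lie group $S^1\times(\mathbb C^*/\nu^{\mathbb Z})$. The cluster points of $(g^s)_{s\in\mathbb N}$ form the closed subgroup generated by $g$. Let $V\subset\mathbb C^2$ be the real Lie algebra of this subgroup, and let $\Omega$ be a small open ball about $0$ in $V$.

Let $A$ be the set of $s$ with $g^s\in\exp\Omega$. For $s\in A$ write $g^s=\exp(v_s',v_s'')$ with $(v_s',v_s'')\in\Omega$. Then
$$\mu^s=q^se^{v'_s},\qquad\nu^{t(s)}=q^se^{v''_s}$$
for integers $t(s)\to\infty$. If $|\nu|=q$, then $t(s)=s$ because $\Omega$ is small.

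Every point of $\Omega$ is a cluster point of $(v_s',v_s'')$, so Lemma 6 gives a series $(\psi_1,\psi_2)$. Let $\zeta$ be the inverse of the germ $z\mapsto ze^{\psi_1(z)}$, and take $\varphi=\exp((\psi_2-\psi_1)\circ\zeta)$.

(b) After taking a power, $\mu=qe^{\ell}$, where $q$ is a positive power of $p$ and $|\ell|\le|p|^2$. The cluster points of $A$ form either $\mathbb Z_p$ or an open subgroup of $\mathbb Z_p^*$. Lemma 6 gives $\psi$ with $\psi(q^s)=s$ for infinitely many $s\in A$. In particular $\psi(0)\in\mathbb Z_p$. Let $\zeta$ be the inverse of the germ $z\mapsto ze^{\ell\psi(z)}$, and take $\theta=\psi\circ\zeta$. ∎

We use the following consequence of Dickson's lemma.

**(R)** If a finite union of cosets contains an infinite set $A\subset\mathbb N^n$, then it contains a ray $t+\mathbb N(t'-t)$ with $t,t'\in A$, $t\le t'$ and $t\ne t'$.

**Proof of Theorem B(2).** We saw in §4 that coverings by deformed tori imply ML in these cases. So it suffices to disprove ML.

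*Let $K=\mathbb C$.* Two parameters, say $\lambda_1$ and $\lambda_2$, are multiplicatively independent. Take $\varphi$ from Lemma 7(a) with $(\mu,\nu)=(\lambda_1,\lambda_2)$, and let $X$ be given by $x_2=x_1\varphi(x_1)$. Fix $t_3,\dots,t_n$ at large values.

If ML held, (R) would give a ray in the return set with direction $(\alpha,\beta,0,\dots,0)$ and $\alpha>0$. Along this ray, $x_2/x_1\to\varphi(0)\ne0$. This forces $\lambda_2^\beta=\lambda_1^\alpha$, a contradiction.

*Let the residue characteristic be $p$.* Since $\lambda$ is not tame, there are $I,J,J'\in\mathbb N^n$ with $I\ne0$ and
$$\mu=\lambda^I\in p^{\mathbb Z}U_1,\qquad\lambda^{J-J'}=e^\ell,\qquad 0<|\ell|\le|p|^2.$$
Replace $I$ by a multiple and take $\theta$ from Lemma 7(b). Let $X$ be the germ
$$x^J=x^{J'}\exp\big(\ell\,\theta(x^I)\big).\tag{1}$$

Consider the diagonal $t_1=\dots=t_n=t$. There $x_i=\lambda_i^s$, with $s=t$ or $s=d^t$, and (1) reads $e^{\ell s}=e^{\ell\theta(\mu^s)}$. This holds for infinitely many $t$.

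If ML held, it would hold on an infinite arithmetic progression. Along that progression $e^{\ell s}$ would converge, and hence $s$ would converge in $\mathbb Z_p$. But the successive differences of $s$ along a progression have constant nonzero $p$-adic absolute value. This is a contradiction. ∎

**Proof of the last assertion of Theorem B.** In residue characteristic zero every tuple is tame. Over $\mathbb C$ the pair $(1/2,1/3)$ is not tame. In mixed characteristic the pair $(p,\,p+p^2)$ is not tame.

In characteristic $p$, take the multipliers $z$ and $z+z^2$ with $0<|z|<1$. The curve $x_2=x_1+x_1^2$ contains the orbit points with $t_1=t_2=p^e$. A covering by deformed tori would make the return set a finite union of cosets for large times, and (R) would give a diagonal ray in it. Along that ray $x_2/x_1\to1$, so $1+z$ would be a root of unity. This is false. ∎

## 6. Higher dimensions

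The next lemma is a form of the Poincaré–Dulac theorem. We include a proof valid over $K$.

**Lemma 8.** *Let $\operatorname{char}K=0$, and let $(f^t(a))$ be an attracted orbit with $df_0$ invertible. There is a model $y(t)=(t^e\lambda_j^t)_{j,\,e<e_j}$, whose $\lambda_j$ are distinct eigenvalues of $df_0$, and there are analytic germs $\eta,\pi$ sending $0$ to $0$, such that*
$$\eta(f^t(a))=y(t),\qquad\pi(y(t))=f^t(a)\qquad\text{for large }t.$$

*Proof.* Choose linear coordinates and $\rho<1$ such that $\|f(x)\|\le\rho\|x\|$ near $0$ in the maximum norm. Choose $\sigma>0$ smaller than the absolute value of every eigenvalue, and $N\ge2$ with $\rho^N<\sigma$.

Composition with $f$ acts on $\mathfrak m/\mathfrak m^N$. Take the sum of the generalized eigenspaces belonging to the eigenvalues of $df_0$. It surjects onto $\mathfrak m/\mathfrak m^2$. Lift a basis of it to a vector $P$ of polynomials. Then $P\circ f=AP+R$, where $R$ vanishes to order at least $N$ and the eigenvalues of the matrix $A$ are those of $df_0$. Put
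$$h=P+\sum_{j\ge0}A^{-j-1}\,R\circ f^j.$$
The $j$-th term is $O((\rho^N/\sigma)^j)$ uniformly near $0$, so $h$ is analytic. It satisfies $h\circ f=Ah$. Its differential at $0$ is injective, so it has an analytic left inverse. (In dimension one, this constructs the Koenigs coordinate in any characteristic.)

For large $t$ we have $h(f^t(a))=A^tb$ with a fixed $b\ne0$. The coordinates of $t\mapsto A^tb$ span a finite-dimensional shift-invariant space of exponential polynomials. Such a space has a basis $(t^e\lambda_j^t)_{j,\,e<e_j}$. Thus $y(t)$ and $A^tb$ are linear images of each other. ∎

**Proof of Theorem C.** Pulling back germs by $\eta$ and $\pi$, we may replace $\mathcal O$ by its model.

*Part (3)* is a case of Theorem 5.

*Part (1).* Suppose $\mathcal O$ is semisimple and $\lambda$ is tame. By Theorem 5, an analytic return set agrees, for large $t_i$, with the return set of an algebraic set. Laurent's theorem then gives ML.

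If $\lambda$ is not tame, take the coordinate $\lambda_j^{t_j}$ from the $j$-th factor of $\mathcal O^m$ and apply Theorem B(2).

If some $e_j>1$, then $\mathcal O^2$ has coordinates
$$x_1=\lambda_j^s,\quad x_2=s\lambda_j^s,\quad x_3=\lambda_j^t,\quad x_4=t\lambda_j^t.$$
The equation $x_2^2x_3=x_1^2x_4$ has return set $\{t=s^2\}$. This set is infinite and contains no ray, so ML fails by (R).

*Part (2), $K$ non-archimedean.* If $\lambda$ is strongly tame, use part (3) and Skolem–Mahler–Lech. If $\mathcal O$ is semisimple and $\Lambda$ is discrete, use part (1).

Otherwise the residue characteristic is $p$, and $\mu=\lambda^I\in p^{\mathbb Z}U_1$ for some nonzero $I\in\mathbb N^m$. If $\Lambda$ is not discrete, the germ (1) disproves ML, because that argument used only diagonal times.

In the remaining case some $e_j>1$. Replace $\mu$ by a power and take $\theta$ from Lemma 7(b). The equation
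$$t\lambda_j^t=\lambda_j^t\,\theta(\mu^t)$$
is analytic in $y(t)$ and has infinitely many solutions. It cannot hold on an infinite progression, since $t$ would then converge $p$-adically along it.

*Part (2), $K=\mathbb C$.* Suppose $u\in\Lambda$ has modulus $1$ and is not a root of unity. Write $u=\nu/\mu$ with $\mu,\nu\in M\setminus\{1\}$. By Lemma 7(a), an equation $\nu^t=\mu^t\varphi(\mu^t)$, which is analytic in $y(t)$, has infinitely many solutions. It cannot hold on an infinite progression, since $u^t$ would then converge along it. So ML fails.

Conversely, suppose all elements of $\Lambda$ of modulus $1$ are roots of unity. They form a finite group, of order $w$ say. Let $G$ be a convergent series with $G(y(t))=0$ for infinitely many $t$ in one residue class modulo $w$. Choose a nonprincipal ultrafilter on these $t$.

Each monomial has the form $y(t)^I=t^{e(I)}\beta_I^t$ with $\beta_I\in M$. Partition the exponents according to $|\beta_I|$. The classes are finite, and within a class the $\beta_I$ differ by $w$-th roots of unity. So on our residue class
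$$G_c(y(t))=P_c(t)\beta_c^t$$
for polynomials $P_c$. The $|\beta_c|$ are distinct, so this family is separated. By Lemma 1 each $P_c$ has infinitely many zeros, and is therefore zero. Hence $G(y(t))=0$ for all large $t$ in the residue class. Every return set is thus eventually periodic, and $\mathcal O$ is ML. ∎
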